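\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\an}{\mathrm{an}}
\def\lrar{\longrightarrow}
\def\ovl{\overline}
\def\what{\widehat}
\def\wtl{\widetilde}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Nm}{Nm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Fixed Points on Universal Covers and an Abelian Criterion for the Section Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a non-trivial element of the arithmetic fundamental group of a $p$-adic hyperbolic curve fixes at most one point of the universal cover. In particular, the injectivity part of the section conjecture holds over every algebraic extension of $\QQ_p$ other than $\ovl{\QQ}_p$. We deduce that for every smooth projective curve of genus at least $2$ over every number field, the section conjecture is equivalent to a bound on ramification in a family of solvable embedding problems with finite abelian kernel.
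\end{abstract}

\tableofcontents

\section{Introduction}

Let $X$ be a smooth projective geometrically connected curve of genus at least $2$ over a number field $K$. Grothendieck's section conjecture predicts that every section of the exact sequence
$$ 1 \lrar \Delta_X \lrar \Pi_X \lrar \Gamma_K \lrar 1 $$
of fundamental groups is \textbf{geometric}, i.e.\ comes from a rational point. By~\cite{hs} this would make finite descent the only obstruction to the Hasse principle on $X$. Harpaz~\cite{h} proved the latter statement for transverse singular curves with rational components, by means of a fixed point theorem for graphs. This paper concerns smooth curves, where graphs appear as $p$-adic skeleta.

The local form of the conjecture was recently established in~\cite{oai}. A global section therefore has a \textbf{local point} $x_v \in X(K_v)$ at each finite place $v$, and what remains is to show that these points are algebraic. This is known for special curves, such as those which map non-trivially to an abelian variety with finite Mordell--Weil and Tate--Shafarevich groups (see~\cite{sto,oai}, and~\cite{fer} for Fermat curves over $\QQ$).

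For general curves one tries to lift the section to open subsets of $X$, so that functions can be evaluated on it by Kummer theory. Bresciani~\cite{br} showed that a section is geometric if, after base change to $K(t)$, it lifts to the absolute Galois group of the function field. Hoshi~\cite{ho} and Stix~\cite{stx} treated birational sections under local conditions and over special number fields. These results assume a lift through a large non-abelian kernel. We will show that the \textbf{abelian} layer of this kernel, for a single open subset, already decides the question. This layer was introduced by Mochizuki~\cite{mo2} and studied for sections by Sa\"idi~\cite{sa}.

\begin{define}\label{d:cusp}
Let $U \subseteq X$ be a non-empty open subset and let $N$ be the kernel of $\Pi_U \lrar \Pi_X$. An \textbf{abelian cuspidalization} is a quotient $E = \Pi_U/N'$ by a closed normal subgroup $N' \subseteq N$ such that $N/N'$ is finite and abelian. We say that $E$ has \textbf{level} $n$ if $N'$ fixes the $n$-th roots of all invertible functions on $U$.
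\end{define}

If $E$ has level $n$ then the Kummer class of an invertible function $h$ is defined on $E$. We can pull it back along any homomorphism $t:\Gamma_K \lrar E$ which lifts a section $s$, and we denote the result by $h(t) \in K^*/K^{*n}$. Such lifts always exist (Proposition~\ref{p:solvable}). The issue is how much they have to ramify.

\begin{define}\label{d:bounded}
Let $d = [K:\QQ]$, let $f \in K(X)$ be non-constant and let
$$ U_f = X \setminus f^{-1}\{1,\dots,d,\infty\} .$$
A section $s$ is \textbf{bounded along} $f$ if there is a finite set $S$ of finite places, with $x_v \in U_f(K_v)$ for $v \in S$, which has the following property. For every $n$ and every abelian cuspidalization $E$ of level $n$ for $U_f$, there is a lift $t:\Gamma_K \lrar E$ of $s$ such that
$$ v\big((f-j)(t)\big) \equiv 0 \pmod n $$
for $j = 1,\dots,d$ and all finite places $v \notin S$.
\end{define}

\begin{thm}\label{t:main}
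Let $X$ be a smooth projective geometrically connected curve of genus at least $2$ over a number field $K$. A section of $\Pi_X \lrar \Gamma_K$ is geometric if and only if it is bounded along some non-constant function.
\end{thm}

\begin{rem}
The lifts in Definition~\ref{d:bounded} need not be compatible with each other or with the local points $x_v$, and they need not extend to $\Pi_{U_f}$. When $K = \QQ$ the condition involves one function only.
\end{rem}

\begin{rem}
We do not prove that all sections are bounded, so the section conjecture remains open. Theorem~\ref{t:main} shows that it is equivalent to a statement about abelian Galois cohomology, which can be phrased in terms of norm groups (Remark~\ref{r:norms}).
\end{rem}

The reason that no local condition has to be imposed on the lifts is the following fixed point theorem, which is our second main result.

\begin{thm}\label{t:free}
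Let $X$ be a hyperbolic curve over a finite extension $k$ of $\QQ_p$. Then every non-trivial element of $\Pi_X$ fixes \textbf{at most one} $\ovl{k}$-point of the universal pro-\'etale cover of $X$.
\end{thm}

\begin{cor}\label{c:inj}
Let $L \neq \ovl{\QQ}_p$ be an algebraic extension of $\QQ_p$ and let $X$ be a hyperbolic curve over $L$.
\begin{enumerate}
\item Distinct points of $X(L)$ define non-conjugate sections.
\item If $x \in X(L)$ then no non-trivial element of $\Gamma_L$ fixes a non-trivial element of the geometric fundamental group based at $x$.
\end{enumerate}
\end{cor}

\begin{rem}
The classical proofs of injectivity use Kummer theory on the Jacobian or $p$-adic Hodge theory (see~\cite{book} and~\cite[Theorem 19.1]{mo1}), and they need a large Galois group. In Corollary~\ref{c:inj} the group $\Gamma_L$ may be generated by a single element of wild inertia. The only excluded field is $\ovl{\QQ}_p$, where injectivity is false.
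\end{rem}

Both theorems rely on the preprint~\cite{oai}. In \S\ref{s:covers} we fix notation and state the results that we quote. In \S\ref{s:graphs} we prove Theorem~\ref{t:free}. Harpaz's theorem joins two fixed points by a connected set of fixed points in the Berkovich space of the universal cover, and we then separate them by a locally constant function. In \S\ref{s:cusp} we deduce that all local lifts to a sufficiently deep abelian cuspidalization give a function the same value. Theorem~\ref{t:main} is proved in \S\ref{s:global}.

\section{Sections and universal covers}\label{s:covers}

Nothing in this section is new. Let $k$ be a field of characteristic $0$ with absolute Galois group $\Gamma_k$, and let $X$ be a smooth geometrically connected curve over $k$. Fix an algebraic closure $\Omega$ of $k(X)$. Let $\wtl{F} \subseteq \Omega$ be the union of the function fields of the connected finite \'etale covers of $X$, so that
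$$ \Pi_X = \Gal\big(\wtl{F}/k(X)\big), \qquad \Delta_X = \Gal\big(\wtl{F}/\ovl{k}(X)\big) .$$
Let $\Delta_i$ run over the open subgroups of $\Delta_X$ which are normal in $\Pi_X$, and let $X_i$ be the corresponding connected cover of $X_{\ovl{k}}$. The group $\Pi_X$ acts on each $X_i$, semi-linearly over $\ovl{k}$, and hence on the set
$$ \wtl{X}(\ovl{k}) = \lim_i X_i(\ovl{k}) $$
of points of the \textbf{universal cover}. The action of $\Delta_X$ is free with quotient $X(\ovl{k})$. Thus the stabilizer of a point over $x \in X(\ovl{k})$ maps isomorphically onto $\Gamma_{k(x)}$. If $x$ is rational then these stabilizers are the images of the sections attached to $x$.

\begin{thm}[{\cite[Theorems 1.1 and 1.2]{oai}}]\label{t:oai}
Let $k$ be a finite extension of $\QQ_p$ and suppose that $X$ is projective of genus at least $2$.
\begin{enumerate}
\item Every section of $\Pi_X \lrar \Gamma_k$ comes from a unique point of $X(k)$.
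\item The field $\wtl{F}$ is dense in $\Omega$ for every real-valued absolute value on $\Omega$ which extends the $p$-adic absolute value of $k$.
\end{enumerate}
\end{thm}

Now let $X$ be projective of genus at least $2$ over a number field $K$. For each place $v$ we choose an embedding $\ovl{K} \subseteq \ovl{K}_v$. This identifies the fundamental group of $X_{K_v}$ with the preimage of $\Gamma_{K_v}$ in $\Pi_X$, and similarly for open subsets of $X$. Theorem~\ref{t:oai} attaches to a section $s$ its local points $x_v$ at the finite places. The restriction of $s$ to a real place also comes from a point, by the real section conjecture (see~\cite[Chapter 16]{book}).

\begin{thm}[Stoll, Stix]\label{t:stoll}
Suppose that there is a finite subscheme $Z \subseteq X$ with $x_v \in Z(K_v)$ for all finite places $v$. Then $s$ is geometric.
\end{thm}

This is~\cite[Corollary 5]{stx}, which rests on~\cite[Theorem 8.2]{sto}.

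\section{Graphs and fixed points on $p$-adic curves}\label{s:graphs}

In this section $k$ is a finite extension of $\QQ_p$. Our goal is Theorem~\ref{t:free}, and we start from the section conjecture for graphs. Graphs are oriented, and group actions preserve the orientation.

\begin{thm}[{\cite[Theorem 3.7]{h}}]\label{t:graph}
Let a finite group $G$ act on a finite connected graph $\Sigma$. Then the connected components of $\Sigma^G$ correspond bijectively to the conjugacy classes of sections of the Grothendieck exact sequence of the pro-finite fundamental groupoid $\what{\Pi}_1(\Sigma)$. In particular, two fixed vertices which are joined by a $G$-invariant morphism of $\what{\Pi}_1(\Sigma)$ lie in the same component of $\Sigma^G$.
\end{thm}

Let $Y$ be a smooth projective connected curve of genus at least $2$ over $\ovl{k}$. Its Berkovich space $Y^{\an}$ is compact and Hausdorff. Its points are the closed points of $Y$ and the absolute values on $\ovl{k}(Y)$ which extend that of $\ovl{k}$. Since $\Gamma_k$ acts on $\ovl{k}$ by isometries, an automorphism of $Y$ which is semi-linear over an element of $\Gamma_k$ induces a homeomorphism of $Y^{\an}$. We will use two standard facts (see~\cite[Chapter 4]{be}, \cite{bpr} and~\cite[\S 2]{dj}).
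\begin{enumerate}
\item[(a)] Given closed points $a \neq b$, the stable model of $(Y;a,b)$ determines a \textbf{skeleton} $\Sigma \subseteq Y^{\an}$. This is a finite connected metric graph in which $a$ and $b$ are the ends of two edges of infinite length. There is a canonical retraction $Y^{\an} \lrar \Sigma$.
\item[(b)] Every finite topological covering of $Y^{\an}$ is, functorially, the analytification of a finite \'etale cover of $Y$.
\end{enumerate}
By transport of structure, these constructions commute with the semi-linear automorphisms of $(Y;a,b)$.

Suppose now that $X/k$ is projective of genus at least $2$. The space
$$ \T = \lim_i X_i^{\an} $$
contains $\wtl{X}(\ovl{k})$ and carries an action of $\Pi_X$.

\begin{lem}\label{l:connected}
Let $g \in \Pi_X$ fix two points $\wtl{a},\wtl{b} \in \wtl{X}(\ovl{k})$ with distinct images in $X(\ovl{k})$. Then $\wtl{a}$ and $\wtl{b}$ lie in a connected subset of the fixed locus $\T^g$.
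\end{lem}
\begin{proof}
Let $a_i,b_i$ be the images of the two points in $X_i$ and let $\Sigma_i$ be the skeleton of $(X_i;a_i,b_i)$. Subdivide each finite edge at its midpoint and orient the two halves towards the midpoint. Orient the infinite edges towards $a_i$ and $b_i$. Then $g$ acts on $\Sigma_i$ as an automorphism of oriented graphs. Being an isometry, it fixes pointwise each edge that it preserves, and the same holds for its powers. In particular it generates a finite group $G$ of homeomorphisms of $\Sigma_i$.

Let $Y$ be a finite \'etale cover of $X_i$. Evaluation at $\wtl{a}$ and at $\wtl{b}$ identifies the set of $X_i$-morphisms from the universal cover to $Y$ with the fibers of $Y$ over $a_i$ and $b_i$ respectively. We obtain an isomorphism between the two fiber functors, and it is $g$-invariant because $g$ fixes $\wtl{a}$ and $\wtl{b}$. By (a) and (b) we may restrict it to the covers which come from finite coverings of $\Sigma_i$. The result is a $G$-invariant morphism from $a_i$ to $b_i$ in $\what{\Pi}_1(\Sigma_i)$.

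By Theorem~\ref{t:graph} the points $a_i$ and $b_i$ lie in the same connected component $\F_i$ of $(X_i^{\an})^g$. The $\F_i$ form a cofiltered system of compact connected Hausdorff spaces. Their limit is therefore connected, and it contains $\wtl{a}$ and $\wtl{b}$.
\end{proof}

The next proposition says that a pair of fixed points cannot be told apart even by certain \textbf{ramified} Kummer covers.

\begin{prop}\label{p:kummer}
In the situation of Lemma~\ref{l:connected}, let $\sigma \in \Gamma_k$ be the image of $g$, let $M \subseteq \ovl{k}$ be its fixed field and let $a,b \in X(M)$ be the images of $\wtl{a},\wtl{b}$. Let $\ell$ be a prime with $\mu_\ell \subseteq M$. If $h \in M(X)^*$ has no zero or pole in $X(M)$ then $h(a)/h(b)$ is an $\ell$-th power in $M$.
\end{prop}
\begin{proof}
Every $y \in \wtl{F}$ belongs to some $\ovl{k}(X_i)$, and so defines a continuous function $\xi \mapsto |y|_\xi$ from $\T$ to $[0,\infty]$. If $\xi \in \T^g$ then $|g(y)|_\xi = |y|_\xi$. Put
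$$ \rho = \min_{1 \neq \zeta \in \mu_\ell} |\zeta - 1| \leq 1, \qquad W_\xi = \big\{ w \in \wtl{F}^* : |w^\ell - 1|_\xi < \rho^\ell \big\} .$$
Then $W_\xi$ is a group. Since $w^\ell - 1 = \prod_\zeta (w - \zeta)$, for each $w \in W_\xi$ there is a $\zeta \in \mu_\ell$ with $|w - \zeta|_\xi < \rho$. It is unique by the ultrametric inequality, and we denote it by $[w]_\xi$. The map $w \mapsto [w]_\xi$ is a homomorphism. As $g$ fixes $\mu_\ell$, we have
\begin{equation}\label{e:invariant}
[g(w)]_\xi = [w]_\xi \qquad \text{for } \xi \in \T^g,\ w \in W_\xi .
\end{equation}

Call $y \in \wtl{F}^*$ an \textbf{approximate root} at $\xi$ if $|y^\ell/h - 1|_\xi < \rho^\ell$. We claim that approximate roots exist at every $\xi \in \T^g$. If $\xi$ lies over a closed point $x$ then $x \in X(M)$, so $h(x) \neq 0,\infty$ and we can take for $y$ an $\ell$-th root of $h(x)$ in $\ovl{k}$. Otherwise $\xi$ is an absolute value on $\wtl{F}$. We extend it to $\Omega$ and use Theorem~\ref{t:oai}(2) to approximate an $\ell$-th root of $h$ by an element of $\wtl{F}$.

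Let $y$ be an approximate root at $\xi \in \T^g$. Then so is $g(y)$, since $g(h) = h$. The quotient of any two approximate roots lies in $W_\xi$, so we may set
$$ \varepsilon(\xi) = [g(y)/y]_\xi \in \mu_\ell .$$
By~\eqref{e:invariant} this does not depend on $y$. For fixed $y$ and $\zeta$, the conditions
$$ |y^\ell/h - 1|_\xi < \rho^\ell, \qquad |g(y)/y - \zeta|_\xi < \rho $$
are open in $\xi$. Hence $\varepsilon$ is locally constant on $\T^g$, and Lemma~\ref{l:connected} gives $\varepsilon(\wtl{a}) = \varepsilon(\wtl{b})$.

Finally choose $\alpha,\beta \in \ovl{k}$ with $\alpha^\ell = h(a)$ and $\beta^\ell = h(b)$. Using these as approximate roots, we find $\sigma(\alpha)/\alpha = \sigma(\beta)/\beta$. Thus $\alpha/\beta \in M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:free}]
Suppose that $g \neq 1$ fixes $\wtl{a} \neq \wtl{b}$. The closed subgroup generated by $g$ injects into $\Gamma_k$, which is torsion free because $k$ is not formally real. Passing to a Sylow subgroup, we may assume that $g$ topologically generates a copy of $\ZZ_\ell$ for some prime $\ell$. The case $\ell = p$ is allowed. We remain free to replace $g$ by $g^{\ell^m}$.

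Since $X$ is hyperbolic, there is an $i$ such that $\wtl{a},\wtl{b}$ have distinct images in $X_i$ and the smooth completion of $X_i$ has genus at least $2$. The cover $X_i$ and these two images descend to a finite extension of $k$. The fundamental group of the descended cover is open in $\Pi_X$, so it contains some $g^{\ell^m}$. We pass to this cover and then to its completion. The image of $g^{\ell^m}$ in the new fundamental group fixes the images of $\wtl{a}$ and $\wtl{b}$ in the new universal cover. We may therefore assume that $X$ is projective, that $\wtl{a},\wtl{b}$ lie over distinct points $a,b \in X(k)$, and that the fixed field $M$ of the image of $g$ satisfies $\Gamma_M \cong \ZZ_\ell$.

All finite extensions of $M$ have $\ell$-power degree, so $\mu_\ell \subseteq M$. By Kummer theory there is a $c \in M^*$ which is not an $\ell$-th power. Put $M' = M(c^{1/\ell})$. As $\ZZ_\ell$ has cohomological dimension $1$ we have $\Br(M) = 0$, so the norm $\Nm: M'^* \lrar M^*$ is surjective. Choose $\theta \in M'$ of norm $c$. Then $\theta \notin M$, since $c$ is not an $\ell$-th power. The kernel of the norm is infinite, being isomorphic to $M'^*/M^*$ by Hilbert 90, and it meets $M$ in $\mu_\ell$. So we can also choose $\theta' \in M' \setminus M$ of norm $1$.

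The monic polynomials
$$ P(T) = \Nm(T + \theta), \qquad Q(T) = \Nm(T + \theta') $$
belong to $M[T]$, have degree $\ell$ and have no root in $M$. Choose $u \in k(X)$ with a zero at $a$ and a pole at $b$, and put $h = P(u)/Q(u)$. Then $h$ has no zero or pole in $X(M)$, while $h(a) = c$ and $h(b) = 1$. This contradicts Proposition~\ref{p:kummer}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:inj}]
The curve and the points in question descend to a finite extension of $\QQ_p$ inside $L$. If two distinct points had conjugate sections, the image of one of these sections would be a non-trivial group fixing two points of the universal cover. For (2), let $g \neq 1$ fix a point $\wtl{x}$ over $x$. If $g$ commutes with $\delta \in \Delta_X$ then $g$ fixes $\delta\wtl{x}$ as well, and so $\delta = 1$.
\end{proof}

\section{Abelian cuspidalizations}\label{s:cusp}

We now apply Theorem~\ref{t:free} to lifting problems. Let $X$ be projective of genus at least $2$ over a field $k$ of characteristic $0$, and let $U = X \setminus D$ for a non-empty finite closed subset $D$. Definition~\ref{d:cusp} makes sense over $k$. We first recall an explicit family of abelian cuspidalizations (compare~\cite{mo2,sa}).

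Let $D_i \subseteq X_i(\ovl{k})$ be the preimage of $D$ and let $\Delta_{U,i} \subseteq \Delta_U$ be the preimage of $\Delta_i$. The latter is the fundamental group of $X_i \setminus D_i$, and $N$ is its closed subgroup generated by the inertia groups. For $n \geq 1$ put
$$ N_{i,n} = \ker\big(N \lrar \Delta_{U,i}^{\mathrm{ab}}/n\big), \qquad E_{i,n} = \Pi_U/N_{i,n}, \qquad A_{i,n} = N/N_{i,n} .$$
In the first homology of a punctured surface, the only relation between the loops around the punctures is that their sum vanishes. Writing $\mu_n[D_i] = \mu_n \otimes \ZZ[D_i]$, we therefore have an isomorphism of $\Pi_X$-modules
$$ A_{i,n} \cong \mu_n[D_i]/\mu_n ,$$
where $\mu_n$ is embedded diagonally.

Write $j \succ i$ if $\Delta_j \subseteq \Delta_i$ and the index is divisible by $n$. Given $i$ and $n$, this holds for all sufficiently small $\Delta_j$. In this case the push-forward $\mu_n[D_j] \lrar \mu_n[D_i]$ kills the diagonal, so the natural map between the kernels factors as
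\begin{equation}\label{e:factor}
A_{j,n} \lrar \mu_n[D_i] \lrar A_{i,n} .
\end{equation}

Let $h$ be an invertible function on $U$. The Kummer cocycle $g \mapsto g(h^{1/n})/h^{1/n}$ restricts to a homomorphism on $\Delta_U$, and so vanishes on $N_{i,n}$. Hence $E_{i,n}$ is an abelian cuspidalization of level $n$. On $A_{i,n}$ the cocycle is induced by the map
$$ \ord_h: \mu_n[D_i] \lrar \mu_n, \qquad \zeta \otimes y \longmapsto \zeta^{\ord_y(h)} .$$
Two lifts $t,t'$ of the same section to $E_{i,n}$ differ by a cocycle $z$ of $\Gamma_k$ with values in $A_{i,n}$. The cocycle identity then gives
\begin{equation}\label{e:difference}
h(t')/h(t) = (\ord_h)_*[z] \in H^1(k,\mu_n) = k^*/k^{*n} .
\end{equation}

Note also that a section $s$ attached to a point $x \in X(k)$ lifts to $\Pi_U$, even when $x \in D$. Indeed, a local parameter $\varpi$ at $x$ embeds $k(X)$ in the field $\bigcup_m k((\varpi^{1/m}))$, whose absolute Galois group is $\Gamma_k$. After conjugating by an element of $\Delta_U$ we get a lift $t_x$ of $s$. If $h(x) \neq 0,\infty$ then $h/h(x)$ is an $n$-th power in $k[[\varpi]]$, so that $h(t_x) = h(x)$.

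\begin{prop}\label{p:rigid}
Let $k$ be a finite extension of $\QQ_p$ and let $s$ be a section attached to $x \in X(k)$. Let $n \geq 1$ and let $h$ be an invertible function on $U$ with $h(x) \neq 0,\infty$. If $\Delta_j$ is sufficiently small then \textbf{every} lift $t:\Gamma_k \lrar E_{j,n}$ of $s$ satisfies $h(t) = h(x)$ in $k^*/k^{*n}$.
\end{prop}
\begin{proof}
Let $k'$ be the maximal abelian extension of $k$ of exponent dividing $n$. By local class field theory it is finite over $k$, and its norm group is $k^{*n}$.

Let $D'_i \subseteq D_i$ be the set of zeros and poles of $h$ on $X_i$, with $\Gamma_k$ acting through $s$. Consider the compact sets
$$ B_i = \{\sigma \in \Gamma_k \setminus \Gamma_{k'} : \sigma \text{ fixes a point of } D'_i \} ,$$
which decrease with $\Delta_i$. Suppose that $\sigma$ lies in all of them. Since the sets $D'_i$ are finite, $s(\sigma)$ fixes a point of $\lim_i D'_i$. It also fixes a point over $x$, and $x$ is not a zero or a pole of $h$. As $\sigma \neq 1$, this contradicts Theorem~\ref{t:free}. Hence $B_i$ is empty for some $i$.

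For this $i$ each orbit in $D'_i$ has the form $\Gamma_k/\Gamma_L$ with $L \supseteq k'$. By Shapiro's lemma the orbit contributes a summand $L^*/L^{*n}$ to $H^1(k,\mu_n[D_i])$, and on this summand $(\ord_h)_*$ is a power of $\Nm_{L/k}$. It is therefore trivial. The orbits outside $D'_i$ are killed by $\ord_h$ itself. Thus $(\ord_h)_*$ vanishes on $H^1(k,\mu_n[D_i])$, and by~\eqref{e:factor} it vanishes on $H^1(k,A_{j,n})$ for all $j \succ i$. We conclude by applying~\eqref{e:difference} to $t$ and the image of $t_x$.
\end{proof}

The following consequence of the Hasse principle for Brauer groups is not needed for Theorem~\ref{t:main}. We include it to show that Definition~\ref{d:bounded} is a condition on ramification alone.

\begin{prop}\label{p:solvable}
If $k = K$ is a number field then every section of $\Pi_X \lrar \Gamma_K$ lifts to every abelian cuspidalization.
\end{prop}
\begin{proof}
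Let $E$ be an abelian cuspidalization whose kernel $A = N/N'$ is killed by $n$. Choose an open normal subgroup of $E$ which meets $A$ trivially, and intersect it with the image of $\Delta_U$. The result maps isomorphically onto some $\Delta_i$, and the preimage of $\Delta_i$ in $E$ is $A \times \Delta_i$. Hence $N \lrar A$ extends to a homomorphism on $\Delta_{U,i}$, and so $E$ is a quotient of $E_{i,n}$.

Take $j \succ i$. The obstruction to lifting a section $s$ to $E_{j,n}$ lies in $H^2(K,A_{j,n})$. It vanishes at every place, because $s$ comes locally from points. Its image in $H^2(K,\mu_n[D_i])$ is then zero, since this group is a sum of groups $\Br(L)[n]$ for number fields $L$. By~\eqref{e:factor} the obstruction to lifting $s$ to $E_{i,n}$ vanishes.
\end{proof}

\section{Bounded sections over number fields}\label{s:global}

We can now return to rational points. Proposition~\ref{p:rigid} forces the Kummer classes of a bounded section to agree with its local points. We then recover numbers from their valuations. Over $\QQ$ this last idea is used for birational sections in~\cite{ho,stx}. Over a general number field there are infinitely many units, and we remove this ambiguity by taking norms.

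\begin{proof}[Proof of Theorem~\ref{t:main}]
Suppose first that $s$ comes from $x \in X(K)$, and choose $f$ with $x \in U_f$. The images of the lift $t_x$ show that $s$ is bounded along $f$, with $S$ the set of places at which one of the numbers $f(x) - j$ is not a unit.

Conversely, let $s$ be bounded along $f$ and let $S$ be as in Definition~\ref{d:bounded}. Put $I = \{1,\dots,d,\infty\}$. Let $h_j = f - j$ for $1 \leq j \leq d$ and $h_\infty = 1$, and write $h_{jm} = h_j/h_m$ for $j,m \in I$.

\medskip\noindent\textbf{Step 1.} Fix $n$, and let $K(S,n) \subseteq K^*/K^{*n}$ be the group of classes whose valuations outside $S$ are divisible by $n$. This group is finite. We claim that there are classes $c_j \in K(S,n)$ for $j \in I$, with $c_\infty = 1$, such that
\begin{equation}\label{e:match}
c_j/c_m = h_{jm}(x_v) \ \text{ in } K_v^*/K_v^{*n} \qquad \text{whenever } h_{jm}(x_v) \neq 0,\infty
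\end{equation}
for all finite places $v$.

Let $V$ be a finite set of finite places. Choose $\Delta_i$, normal in the global group $\Pi_X$, so small that Proposition~\ref{p:rigid} applies to each $v \in V$ and each $h_{jm}$ with $h_{jm}(x_v) \neq 0,\infty$. By boundedness there is a lift $t:\Gamma_K \lrar E_{i,n}$ with $h_j(t) \in K(S,n)$ for all $j$. Restricting $t$ to $\Gamma_{K_v}$, we see that the classes $h_j(t)$ satisfy~\eqref{e:match} for $v \in V$. There are only finitely many tuples of classes in $K(S,n)$, so one of them works for every $V$. This proves the claim.

\medskip\noindent\textbf{Step 2.} For $v \in S$ we have $x_v \in U_f(K_v)$. Writing $q_v$ for the size of the residue field, we can thus define positive rational numbers
$$ r_j = \prod_{v \in S} q_v^{\,v(h_j(x_v))} ,$$
which do not depend on $n$. By~\eqref{e:match} with $m = \infty$, the class $\Nm_{K/\QQ}(c_j)$ has the same valuations modulo $n$ as $r_j$. So it equals $\pm r_j$ in $\QQ^*/\QQ^{*n}$.

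Let $p$ be a prime. Let $B$ be the set of places $v \mid p$ with $f(x_v) \in I$, let $C$ be the set of remaining places over $p$, and put
$$ J = I \setminus \{ f(x_v) : v \in B \} .$$
If $j,m \in J$ then $h_{jm}(x_v) \neq 0,\infty$ for all $v \mid p$. Taking norms in~\eqref{e:match}, we find that
$$ \frac{r_m}{r_j} \prod_{v \mid p} \Nm_{K_v/\QQ_p}\big(h_{jm}(x_v)\big) \in \pm\QQ_p^{*n} $$
for every $n$. Since $\bigcap_n \QQ_p^{*n} = \{1\}$, the square of this element is $1$. Therefore
\begin{equation}\label{e:norm}
\prod_{v \mid p} \Nm_{K_v/\QQ_p}\big(h_{jm}(x_v)\big) = \pm r_j/r_m \qquad (j,m \in J) .
\end{equation}

\medskip\noindent\textbf{Step 3.} Consider the polynomial
$$ P_p(T) = \prod_{v \in C} \Nm_{K_v/\QQ_p}\big(f(x_v) - T\big) \in \QQ_p[T] .$$
Its degree $e$ is at most $d - |B|$, so $|J| \geq e+1$. Its leading coefficient is $(-1)^e$. With the convention $P_p(\infty) = 1$, the places of $C$ contribute $P_p(j)/P_p(m)$ to the left hand side of~\eqref{e:norm}.

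For $v \in B$ the value $h_{jm}(x_v)$ is a non-zero rational number determined by the three elements $j$, $m$ and $f(x_v)$ of $I$. Its local norm is a power of it with exponent at most $d$. There are at most $d$ such places. Hence the ratios $P_p(j)/P_p(m)$ with $j,m \in J$ belong to a finite subset of $\QQ^*$ which is \textbf{independent of} $p$.

These ratios, together with $e$ and $J$, determine $P_p$ and force it to have rational coefficients. Indeed, if $\infty \in J$ then we know its leading coefficient and its values at $e$ distinct integers. If $\infty \notin J$ then we know its values at $e+1$ distinct integers up to a common scalar, and the leading coefficient determines the scalar.

It follows that as $p$ varies the $P_p$ run through a finite set of non-zero polynomials in $\QQ[T]$. Let $R$ be their product. For every finite place $v$, the value $f(x_v)$ either lies in $I$ or is a root of $R$. Since $f$ is non-constant, all the $x_v$ lie on one finite subscheme of $X$. By Theorem~\ref{t:stoll} the section $s$ is geometric.
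\end{proof}

\begin{rem}\label{r:norms}
Here is the criterion in concrete terms when $K = \QQ$. Put $h = f - 1$. The orbits of $s(\Gamma_\QQ)$ on $D_i$ correspond to number fields $L$, and $h$ has a constant order $e_L$ along each orbit. By Proposition~\ref{p:solvable}, \eqref{e:factor} and~\eqref{e:difference}, the lifts of $s$ to $E_{j,n}$ with $j \succ i$ determine a single class
$$ h(s)_{i,n} \in \QQ^* \Big/ \Big( \QQ^{*n} \prod_L \Nm_{L/\QQ}(L^*)^{e_L} \Big) .$$
Conversely, every representative of this class is the value of $h$ on some lift to $E_{i,n}$, as one sees by twisting with $H^1(\QQ,\mu_n[D_i])$. So $s$ is bounded along $f$ exactly when all these classes are represented by $S$-units, for one finite set $S$ of primes at which $x_p \in U_f(\QQ_p)$.
\end{rem}

\end{document}
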